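# Level-set and stability forms of the sharp Hardy–Littlewood–Sobolev inequalities on the half space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the sharp conformally invariant extension inequalities on the half space hold level by level: among boundary data of given $L^p$ norm, $1<p<\infty$, the standard bubbles maximize the hyperbolic volume of every superlevel set of the extension. In the reversed range $p<1$ we prove a sharp lower bound for the integral of the extension over every set of given volume. Both results have remainder terms that are exact up to constants. In particular, we obtain optimal stability for the reversed inequality of Dou, Guo and Zhu.

## 1. Introduction

### 1.1 Known results

For $n\ge2$ and $x\in\mathbb R^n_+$ let
$$
\mathcal K\tilde f(x)=\int_{\partial\mathbb R^n_+}\frac{x_n^{\beta}\,\tilde f(y)}{|x-y|^{n-\alpha}}\,dy,\qquad
p=\frac{2(n-1)}{n+\alpha-2},\qquad q=\frac{2n}{n-\alpha-2\beta}.
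$$
Dou, Guo and Zhu [DGZ] found the sharp constants and extremals in two inequalities:

- $\|\mathcal K\tilde f\|_q\ge C\|\tilde f\|_p$ for $\tilde f\ge0$, when $\alpha>n$ and $\beta=0$ (their Theorem 1.1; see also [NN]);
- $\|\mathcal K\tilde f\|_q\le C\|\tilde f\|_p$, when $\beta=1$ and $0\le\alpha<n-2$ (their Theorem 1.2, with $\alpha$ shifted by 2).

The strongest results known to us are the following.

- **Forward inequality.** Extending [HWY, Ch, DZ, DGZ], Gluck [Gl] proved the sharp inequality for $\beta\ge0$, $0<\alpha+\beta<n-\beta$ and $1<p<q$.
- **Reversed inequality.** Dai, Hu and Liu [DHL] proved it for $\alpha>n$ and $0\le\beta<\frac{\alpha-n}{2(n-1)}$.
- **Stability.** Frank, Peteranderl and Read [FPR] treated the harmonic extension. Yang and Zhang [YZ] treated Gluck's whole range for $n\ge3$. With $b$ a bubble, the remainder is $\inf_b\big(\|f-b\|_p^p+\int|b|^{p-2}|f-b|^2\big)$ for $p\ge2$, and $\inf_b\|f-b\|_p^2$ for $1<p<2$. Both papers also treat the dual inequality.
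- **The limit $p=\infty$.** Chen, Gui and Zhang [CGZ] proved sharp weighted Carleman inequalities. For logarithmically subharmonic functions, which correspond to this limit, general increasing functionals were treated by Kulikov [Ku] and Kalaj [Ka].

For finite $p$, all of these results concern $L^q$ norms. We know of no stability result in the reversed range.

### 1.2 Notation

Put $d=n-1$. Let $\mathbb H$ be the unit ball of $\mathbb R^n$ with the hyperbolic metric $4|dx|^2/(1-|x|^2)^2$. We write $\rho$ for its distance, $\Delta$ for its Laplacian and $|\cdot|$ for its volume. Integrals over subsets of $\mathbb H$ use this volume.

Let $B_r$ be the ball of radius $r$ about the origin $o$. Its perimeter is $A(r)=|\mathbb S^d|\sinh^dr$, and its volume is $V(r)=\int_0^rA$. Radial functions are identified with functions of $r$. Let $\sigma$ be the uniform probability measure on $\mathbb S^d$.

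For $p\in\mathbb R\setminus\{0,1\}$ put $p'=p/(p-1)$ and $s=d/p'$, and define
$$
P_x(\xi)=\frac{1-|x|^2}{|x-\xi|^2},\qquad Tf(x)=\int_{\mathbb S^d}P_x^{\,s}f\,d\sigma,\qquad \varphi=T1,\qquad b_x=P_x^{\,d/p}.
$$
The functions $b_x$ are the bubbles.

The operator $T$ is $\mathcal K$ in other coordinates. Let $\gamma:\mathbb R^n_+\to\mathbb H$ be a Möbius map with $\gamma(e_n)=o$. Put $f(\gamma y)=(1+|y|^2)^{d/p}\tilde f(y)$ and $k_d=2^d/|\mathbb S^d|$. We have $2s=n-\alpha$,
$$
P_{\gamma x}(\gamma y)=\frac{x_n(1+|y|^2)}{|x-y|^2},\qquad d\sigma=k_d(1+|y|^2)^{-d}dy.
$$
Therefore
$$
Tf(\gamma x)=k_d\,x_n^{n/q}\,\mathcal K\tilde f(x),\qquad
\frac{\|\mathcal K\tilde f\|_{L^q(\mathbb R^n_+)}}{\|\tilde f\|_p}=k_d^{-1/p'}\,\frac{\|Tf\|_{L^q(\mathbb H)}}{\|f\|_{L^p(\sigma)}}. \tag{1}
$$

**We always assume $\int|f|^pd\sigma=1$.** If $p>1$, then $f$ is real valued. If $p<1$, then $f$ is nonnegative and integrable; without integrability, $Tf\equiv\infty$.

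Since $\int P_x^dd\sigma=1$, Hölder's inequality gives $|Tf|\le1$ for $p>1$ and $Tf\ge1$ for $p<1$. Define
$$
D(f)=\inf_{x\in\mathbb H}\big|\,1-|Tf(x)|\,\big|.
$$
This measures the distance from $f$ to the bubbles, and it vanishes exactly when $f=\pm b_x$ for some $x$. In Section 7 we check that
$$
D(f)\asymp\begin{cases}\displaystyle\inf_{x,\pm}\int|f\mp b_x|^2(|f|+b_x)^{p-2}d\sigma,&p>1,\\[2mm]
\displaystyle\inf_x\int\frac{(f-b_x)^2}{f+b_x}\,b_x^{p-1}d\sigma,&0<p<1.\end{cases} \tag{2}
$$

### 1.3 Results

Below, $c(r)\in(0,1]$ is a continuous function of $r>0$ that depends only on $n$ and $p$. Let $(Tf)^*$ be the radially decreasing rearrangement of $|Tf|$ on $\mathbb H$.

**Theorem 1.** *Let $1<p<\infty$. Then $(Tf)^*(r)/\varphi(r)$ is nondecreasing in $r$, and for every $r>0$,*
$$
c(r)\,D(f)\ \le\ 1-\frac{(Tf)^*(r)}{\varphi(r)}\ \le\ D(f).
$$
*In particular,*
$$
|\{|Tf|>t\}|\le|\{\varphi>t\}|\qquad\text{for every }t\in(0,1),
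$$
*and equality for a single $t$ forces $f=\pm b_x$. Hence $\int_{\mathbb H}G(|Tf|)\le\int_{\mathbb H}G(\varphi)$ for every nondecreasing $G\ge0$.*

**Theorem 2.** *Let $p<1$, $p\ne0$. For every $r>0$,*
$$
c(r)\,D(f)\ \le\ \inf_{|U|=V(r)}\frac{\int_UTf}{\int_{B_r}\varphi}-1\ \le\ D(f).
$$

Put $q_0=\max(p,p')$ if $p>1$, and $q_0=\min(p,p')<0$ if $p<1$.

**Theorem 3.** *We have $\int_{\mathbb H}\varphi^q<\infty$ if and only if $q/q_0>1$. For each such $q$ there is $c=c(n,p,q)>0$ such that*
$$
c\,D(f)\le1-\frac{\|Tf\|_q}{\|\varphi\|_q}\le D(f)\qquad\text{if }p>1,
$$
$$
c\min\{D(f),1\}\le\frac{\|Tf\|_q}{\|\varphi\|_q}-1\le D(f)\qquad\text{if }p<1.
$$
*If $p>1$ and $p\ne2$, then at the endpoint we have, with $a=d/q_0$,*
$$
\sup_{t>0}\ t^{q_0}|\{|Tf|>t\}|\le\frac{|\mathbb S^d|}{d\,2^d}\left(\frac{\Gamma(d)\Gamma(d/2-a)}{\Gamma(d/2)\Gamma(d-a)}\right)^{q_0}, \tag{3}
$$
*with equality for $f=1$.*

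By (1), Theorem 3 contains both main theorems of [DGZ]. To our knowledge the following points are new.

1. Theorems 1 and 2 are new even without their remainder terms. They replace $L^q$ inequalities by sharp inequalities for each level and for each set, respectively.
2. The reversed inequalities are stable. In particular, for $0<p<1$,
$$\|Tf\|_q\ge\|\varphi\|_q\big(1+c\inf_x\|f-b_x\|_p^2\big).$$
3. For $1<p<2$, the remainder is strictly stronger than that of [YZ], and it is comparable to the deficit itself. For $p\ge2$ we recover the remainder of [FPR, YZ].
4. Stability holds in the largest possible range of $q$, including $\beta<0$. No compactness argument is used, so all constants are computable.
5. The constant in (3) is sharp. Weak type bounds of this kind were known with unspecified constants; see [KRS] and the references there.

Section 8 shows that the level-by-level statement can fail when $p<0$, so a different formulation is needed in Theorem 2.

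### 1.4 Tools and credit

We use two classical geometric theorems. For $U\subset\mathbb H$, let $U^*$ be the ball about $o$ with the same volume.

**(I) Isoperimetric inequality** (E. Schmidt; see [BZ, §10]). A bounded smooth open set of volume $V(r)$ has perimeter at least $A(r)$.

**(R) Riesz rearrangement inequality** ([BT] on the sphere; see [Ba, Ch. 7] or [Dr] for $\mathbb H$). If $k\ge0$ is nonincreasing and $U,\Omega$ are bounded measurable sets, then
$$
\int_U\int_\Omega k(\rho(x,y))\le\int_{U^*}\int_{\Omega^*}k(\rho(x,y)).
$$
For continuous nondecreasing $k$ the inequality is reversed, as one sees by applying (R) to $(C-k)_+$ with $C$ large.

The differential inequality in Section 4 follows the method of Talenti [Ta] and Chiti [Chi]. Its use for invariant extremal problems is inspired by [NT, Ku]. The idea of deriving stability from the level sets near the extremum comes from [GGRT, FNT].

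## 2. A unified statement

We recall some standard facts. If $x$ has geodesic polar coordinates $(r,\eta)$, then
$$
P_x(\xi)^{-1}=\cosh r-(\eta\cdot\xi)\sinh r,\qquad \Delta_xP_x^{\,s}=-s(d-s)P_x^{\,s}. \tag{4}
$$
The function $\varphi$ is the unique smooth radial solution of $\Delta u=-s(d-s)u$ with $u(o)=1$. Hence $\varphi$ is unchanged when $s$ is replaced by $d-s$. Also, every solution $u$ has mean $u(x)\varphi(r)$ on the sphere of radius $r$ about $x$.

For $\theta\in\mathbb R$ put $s=d(1-\theta)$ and $\kappa=\theta(1-\theta)$, so that $s(d-s)=d^2\kappa$. The case $\theta=1/p$ is the one above. We also allow $\theta=0$ and $\theta=1$, where $\varphi\equiv1$. Let
$$
\Phi(t)=\int_1^t(t-\tau)\tau^{\theta-2}d\tau\ge0 .
$$
This equals $(\theta t+1-\theta-t^\theta)/\kappa$ if $\kappa\ne0$. It equals $t-1-\log t$ if $\theta=0$, and $t\log t-t+1$ if $\theta=1$.

Let $h$ be a probability density on $\mathbb S^d$ with $\int\Phi(h)d\sigma<\infty$, and set
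$$
J_h(x)=\int\Phi(h/P_x^d)\,P_x^d\,d\sigma,\qquad \psi=J_1 .
$$
Expanding $\Phi$ gives
$$
J_h(x)=\begin{cases}\kappa^{-1}\big(1-T(h^\theta)(x)\big),&\kappa\ne0,\\ \psi(x)-\int P_x^d\log h\,d\sigma,&\theta=0,\\ \psi(x)+\int h\log h\,d\sigma-d\int(h-1)\log P_x\,d\sigma,&\theta=1.\end{cases} \tag{5}
$$

If $\kappa\ne0$, we take $f$ as in Section 1.2 and put
$$
h=|f|^p,\qquad w=\frac{1-|Tf|}{\kappa}.
$$
If $\kappa=0$, we put $w=J_h$. In all cases $w\ge J_h\ge0$, and $w=J_h$ unless $f$ changes sign. Let $\delta=\inf w$, so that $D(f)=|\kappa|\delta$ when $\kappa\neq0$. Let $w_\infty=1/\kappa$ if $\kappa>0$, and $w_\infty=\infty$ otherwise.

We need four properties of $w$.

**(a) Invariance.** Every isometry $\gamma$ of $\mathbb H$ satisfies $P_{\gamma x}(\gamma\xi)|\gamma'(\xi)|=P_x(\xi)$. So replacing $h$ by $|\gamma'|^d\,h\circ\gamma$, and $f$ by $|\gamma'|^{d/p}f\circ\gamma$, replaces $w$ by $w\circ\gamma$.

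**(b) Equation.** On $\{w<w_\infty\}$ the function $w$ is real analytic and
$$
\Delta w=d^2(1-\kappa w)>0. \tag{6}
$$
For $\kappa\ne0$ this follows from (4). For $\kappa=0$ use $\Delta\log P_x=-d$ and $\Delta(P_x^d\log P_x)=dP_x^d$, which follow by differentiating (4) in $s$. Taking $h=1$ gives
$$
\varphi=1-\kappa\psi,\qquad \psi(0)=0,\qquad A\psi'=d^2M,\qquad\text{where } M(r)=\int_0^r\varphi A. \tag{7}
$$
Thus $\psi$ is strictly increasing, and $\psi'(r)\asymp r$ on $(0,1]$.

**(c) Properness.** We have $w(x)\to w_\infty$ as $|x|\to1$. In particular, $\delta$ is attained.

To see this, let $Z=\{\xi:|\xi-x/|x||<(1-|x|)^{1/3}\}$. Outside $Z$ we have $P_x\to0$ uniformly, so $\omega=\int_ZP_x^dd\sigma\to1$. Also $m=\int_Zh\,d\sigma\to0$. Jensen's inequality gives
$$
J_h(x)\ge\omega\,\Phi\Big(\frac m\omega\Big)+(1-\omega)\,\Phi\Big(\frac{1-m}{1-\omega}\Big)\longrightarrow\Phi(0+)+\lim_{t\to\infty}\frac{\Phi(t)}t=w_\infty .
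$$

**(d) $L^1$ bounds.** Let $L(t)=(t^\theta-1)/\theta$, with $L=\log$ if $\theta=0$. Convexity and $\Phi''(1)=1$ give $|t-1|\le C(\Phi(t)^{1/2}+\Phi(t))$. Also $L(t)=t-1-(1-\theta)\Phi(t)$. By Cauchy–Schwarz,
$$
\|h-P_x^d\|_1\le C\big(\sqrt{w(x)}+w(x)\big),\qquad \|L(h)\|_1\le C\big(\sqrt{w(o)}+w(o)\big). \tag{8}
$$

Let $w_*(r)=\sup\{t:|\{w<t\}|\le V(r)\}$ be the increasing rearrangement of $w$. Define
$$
E(r)=\frac{w_*(r)-\psi(r)}{\varphi(r)},\qquad F(r)=\frac1{M(r)}\int_0^rE\,\varphi A .
$$
Sublevel sets minimize $\int_Uw$ among sets of given volume. Hence
$$
M(r)F(r)=\inf_{|U|=V(r)}\int_Uw-\int_{B_r}\psi. \tag{9}
$$

**Theorem 4.** *Let $\theta\in\mathbb R$. There is a continuous function $c:(0,\infty)\to(0,1]$, depending only on $n$ and $\theta$, with the following properties.*

1. *$E\le F$, and $c(r)\delta\le F(r)\le\delta$ for all $r>0$.*
2. *If $0\le\theta\le1$, then $E$ is nonincreasing and nonnegative. If $0<\theta<1$, then $E(r)\ge c(r)\delta$.*
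3. *Let $G(t)=\int(\tau-t)_+d\nu(\tau)$, where $\nu\neq0$ is a positive measure on $(0,w_\infty)$. If $\int_{\mathbb H}G(\psi)<\infty$, there is $c_G=c(n,\theta,G)>0$ such that*
$$\int_{\mathbb H}G(w)\le\int_{\mathbb H}G(\psi)-c_G\min\{\delta,1\}.$$

If $\kappa>0$ and $Tf\equiv0$, then $w\equiv E\equiv F\equiv\delta=1/\kappa$ and the theorem is trivial. We exclude this case. By analyticity, $\{w<w_\infty\}$ then has full measure. Until Section 7, unlabelled constants depend only on $n$ and $\theta$.

## 3. Rearrangement with one set sent to infinity

The idea is to encode the boundary datum $h$ as the shape of a very large subset of $\mathbb H$.

**Lemma 5.** *$F\ge0$.*

*Proof.* By (9) and (c), it suffices to prove
$$
\int_UJ_h\ge\int_{U^*}\psi \tag{10}
$$
for bounded $U$. Suppose first that $\kappa\ne0$ and $1/N\le h\le N$ for some $N$.

Describe $y\in\mathbb H$ by its direction $\xi$ and by $v=V(R)$, where $R=\rho(o,y)$. The volume element is then $dv\,d\sigma(\xi)$. For $x$ with polar coordinates $(r,\eta)$, the law of cosines reads
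$$
\cosh\rho(x,y)=\cosh R\,\big(\cosh r-(\eta\cdot\xi)\sinh r\tanh R\big).
$$
With $c_0=(|\mathbb S^d|/d)^{1/d}$ we have $c_0\cosh R\sim v^{1/d}$ as $v\to\infty$. So by (4),
$$
K(x,y):=\big(c_0\cosh\rho(x,y)\big)^{-s}=v^{\theta-1}P_x(\xi)^s(1+o(1))\qquad(v\to\infty), \tag{11}
$$
uniformly in $\xi$ and for $x$ in bounded sets.

Consider
$$
\Omega_\Lambda=\{y:\ v<\Lambda h(\xi)\}.
$$
This set has volume $\Lambda$. Thus $\Omega_\Lambda^*=\{v<\Lambda\}$, which is the set corresponding to $h=1$. Integrating (11) in $v$ and letting $\Lambda\to\infty$ gives, locally uniformly in $x$,
$$
\theta\Lambda^{-\theta}\int_{\Omega_\Lambda}K(x,\cdot)\to T(h^\theta)(x)\quad\text{if }\theta>0,
$$
$$
|\theta|\Lambda^{-\theta}\int_{\mathbb H\setminus\Omega_\Lambda}K(x,\cdot)\to T(h^\theta)(x)\quad\text{if }\theta<0.
$$
Now apply (R) to $U$ and $\Omega_\Lambda$.

- If $0<\theta<1$, then $K$ decreases with distance. We get $\int_UT(h^\theta)\le\int_{U^*}\varphi$.
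- If $\theta>1$, then $K$ increases with distance. We get $\int_UT(h^\theta)\ge\int_{U^*}\varphi$.
- If $\theta<0$, then $K$ decreases with distance, and $\int_{\mathbb H}K(x,\cdot)$ is finite and independent of $x$. Passing to the complement of $\Omega_\Lambda$ reverses (R), so $\int_UT(h^\theta)\ge\int_{U^*}\varphi$.

By (5) and the sign of $\kappa$, each of these is (10). The cases $\theta=0,1$ follow because $\Phi$ is jointly continuous in $\theta\in\mathbb R$ and $t>0$.

For general $h$, apply (10) to $\max\{1/N,\min\{h,N\}\}$, normalized to have integral one. By (5) and dominated convergence, the corresponding functions $J$ converge to $J_h$ locally uniformly as $N\to\infty$. ∎

## 4. A monotone quantity

**Lemma 6.** *The function $W=\varphi M(F-E)$ is nonnegative and nondecreasing. The function $E$ is locally Lipschitz on $(0,\infty)$, and almost everywhere*
$$
F'=-\frac{A}{M^2}\,W,\qquad E'\le-\frac{d^2\kappa}{A\varphi^2}\,W. \tag{12}
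$$
*In particular, $F$ is nonincreasing and $E\le F\le\delta$.*

*Proof.* For $\delta\le t<w_\infty$ write $\mu(t)=|\{w<t\}|=V(R(t))$. This is finite by (c), and it tends to infinity as $t\to w_\infty$.

By (b), the critical set of $w$ in $\{w<w_\infty\}$ has measure zero. The coarea formula therefore shows that $\mu$ is locally absolutely continuous, with $\mu'(t)=\int_{\{w=t\}}|\nabla w|^{-1}$ for almost every $t$.

By Sard's theorem almost every $t$ is a regular value. For such $t$, the divergence theorem and (6) give
$$
\int_{\{w=t\}}|\nabla w|=Q(t):=d^2\int_{\{w<t\}}(1-\kappa w).
$$
By (I) and Cauchy–Schwarz, $A(R)^2\le\mu'Q$. Since $\mu'=A(R)R'$, this says that $R'\ge A(R)/Q$ almost everywhere.

The function $A(R)/Q$ is positive and continuous on $(\delta,w_\infty)$. Hence $R$ is a homeomorphism from $[\delta,w_\infty)$ onto $[0,\infty)$. Its inverse $w_*$ is locally Lipschitz on $(0,\infty)$ and satisfies
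$$
A(r)w_*'(r)\le Q(w_*(r))=d^2\int_0^r(1-\kappa w_*)A\qquad\text{a.e.}
$$

Insert $w_*=\psi+\varphi E$ and use (7). The left side equals $d^2M(1-\kappa E)+A\varphi E'$, and the right side equals $d^2M(1-\kappa F)$. Thus
$$
A\varphi E'+d^2\kappa M(F-E)\le0. \tag{13}
$$
This is the second assertion in (12). The first follows by differentiating the definition of $F$.

Next, $(M(F-E))'=-ME'$ and $\varphi'=-d^2\kappa M/A$. By (13),
$$
W'=-\frac MA\Big(A\varphi E'+d^2\kappa M(F-E)\Big)\ge0.
$$
Finally, $E(0+)=F(0+)=\delta$, so $W(0+)=0$. ∎

## 5. Small sublevel sets

**Lemma 7.** *There is $r_0=r_0(n,\theta)>0$ such that $F(r)\ge\delta/2$ for $0<r\le r_0$.*

*Proof.* Let $\delta_0,r_0\in(0,1/2)$ be small constants, and let $r\le r_0$.

**Case 1: $\delta\le\delta_0$.** By (a) we may assume $w(o)=\delta$. If $0<\theta<1$, we may also assume $\int f\,d\sigma\ge0$, after changing the sign of $f$. Let $U=\{w<w_*(r)\}$. It has volume $V(r)$ and attains the infimum in (9).

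*Step 1: $U\subset B_1$.* By Lemma 6, on $U\cup\{o\}$ we have
$$w\le\psi(r)+\delta\varphi(r)\le C(r_0^2+\delta_0).$$
Apply (8) at $x\in U$ and at $o$. This gives $\|P_x^d-1\|_1\le C(r_0+\sqrt{\delta_0})$.

If $x\notin B_1$, then $P_x\le1/\cosh1$ on a hemisphere, by (4). In that case $\|P_x^d-1\|_1\ge\frac12(1-(\cosh1)^{-d})$. So $U\subset B_1$ when $\delta_0$ and $r_0$ are small.

*Step 2: expansion of $w$ on $B_1$.* If $\kappa\ne0$, then $\|f-1\|_1\le C\sqrt\delta$. For $f\ge0$ this is (8). For signed $f$, (8) bounds $\||f|-1\|_1$, and the negative part is controlled by
$$
\kappa\delta=1-\int f\,d\sigma=\Big(1-\int|f|\,d\sigma\Big)+2\int f_-\,d\sigma\ge2\int f_-\,d\sigma .
$$
So for small $\delta_0$ we have $Tf>0$ on $B_1$, and there $w-\psi=-\kappa^{-1}T(f-1)$. For $\kappa=0$ we use (5) and (8) instead, noting that $\int h\log h\,d\sigma=\delta$ when $\theta=1$.

The kernels are smooth on $\overline{B_1}\times\mathbb S^d$. Hence, in every case,
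$$
z:=w-\psi-\delta\varphi\qquad\text{satisfies}\qquad\|z\|_{C^2(B_1)}\le C\sqrt\delta .
$$
We have $z(o)=0$. Also $\nabla z(o)=0$, because $o$ minimizes $w$. Writing $\rho=\rho(o,\cdot)$, we obtain $|z|\le C\sqrt\delta\,\rho^2$ on $B_1$. Moreover $\Delta z=-d^2\kappa z$ on $B_1$, so the mean value property gives $\int_{B_r}z=0$.

*Step 3: comparison of $U$ with $B_r$.* We have $w=\delta+(1-\kappa\delta)\psi+z$, and we may assume $1-\kappa\delta\ge1/2$. Using (9), $\int_{B_r}z=0$ and $|U|=|B_r|$, we get
$$
\begin{aligned}
M(r)\big(F(r)-\delta\big)&=\int_Uw-\int_{B_r}w\\
&=\int(\mathbf 1_U-\mathbf 1_{B_r})\Big((1-\kappa\delta)\big(\psi-\psi(r)\big)+z\Big)\\
&\ge\int_{U\triangle B_r}\Big(c\,|\rho^2-r^2|-C\sqrt\delta\,\rho^2\Big).
\end{aligned}
$$
The last step uses that $\psi$ is increasing, with $\psi'(\rho)\ge c\rho$ on $(0,1]$.

For small $\delta_0$, the last integrand can be negative only where $\rho\le2r$ and $|\rho-r|\le C\sqrt\delta\,r$. This shell has volume at most $C\sqrt\delta\,r^n$, and on it the integrand is at least $-C\sqrt\delta\,r^2$. Since $M(r)\ge cr^n$, it follows that
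$$F(r)\ge\delta(1-Cr^2)\ge\delta/2$$
when $r_0$ is small.

**Case 2: $\delta>\delta_0$.** The constant $\delta_0$ is now fixed. Since $w\ge\delta$, (9) gives
$$F(r)\ge(\delta-\psi(r))\,V(r)/M(r).$$
Decrease $r_0$ so that $\psi(r_0)\le\delta_0/4$ and $V/M\ge2/3$ on $(0,r_0]$. Then $F(r)\ge\delta/2$. ∎

## 6. Proof of Theorem 4

**Part 1.** By Lemmas 6 and 7, only the lower bound for $r>r_0$ remains. By Lemma 5, (12) and the monotonicity of $W$,
$$
F(r)\ge F(r)-F(r+1)\ge W(r)\int_r^{r+1}\frac A{M^2},
$$
$$
F(r_0)-F(r)\le W(r)\int_{r_0}^r\frac A{M^2}.
$$
Eliminate $W(r)$ and use $F(r_0)\ge\delta/2$. This gives $F(r)\ge c_1(r)\delta$, where
$$
c_1(r)=\frac12\,\frac{\int_r^{r+1}AM^{-2}}{\int_{r_0}^{r+1}AM^{-2}}\quad(r\ge r_0),\qquad c_1(r)=\frac12\quad(0\le r\le r_0).
$$

**Part 2.** Let $0\le\theta\le1$, so that $\kappa\ge0$. By (12), $E$ is nonincreasing.

By (4) we have $\varphi(r)\ge e^{-sr}\ge e^{-dr}$, so $M(r)\to\infty$. If $E$ took a negative value, then $MF=\int_0^rE\varphi A$ would tend to $-\infty$. This contradicts Lemma 5, so $E\ge0$.

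Now suppose $\kappa>0$. By (12),
$$
E(r)\ge E(r)-E(r+1)\ge d^2\kappa\,W(r)\int_r^{r+1}\frac1{A\varphi^2}=m(r)\big(F(r)-E(r)\big),
$$
where
$$m(r)=d^2\kappa\,\varphi(r)M(r)\int_r^{r+1}\frac1{A\varphi^2}>0.$$
Hence $E\ge\frac m{1+m}F\ge\frac m{1+m}c_1\delta$. We take $c=\frac m{1+m}c_1$ if $\kappa>0$, and $c=c_1$ otherwise.

**Part 3.** Fix $\tau\in(0,w_\infty)$. Define $r_\tau>0$ by $\psi(r_\tau)=\tau$, and put $H(r)=\int_{B_r}(\tau-\psi)$. The function $H$ is strictly increasing before $r_\tau$ and strictly decreasing after it. Since $c_1M$ is continuous, nonnegative, and positive at $r_\tau$,
$$
c_\tau:=\inf_{R\ge0}\big[H(r_\tau)-H(R)+c_1(R)M(R)\big]>0 .
$$
Choose $R$ with $V(R)=|\{w<\tau\}|$. By (9) and Part 1,
$$
\int_{\mathbb H}(\tau-\psi)_+-\int_{\mathbb H}(\tau-w)_+=H(r_\tau)-H(R)+M(R)F(R)\ge c_\tau\min\{\delta,1\}.
$$
The function $\tau\mapsto c_\tau$ is upper semicontinuous, hence measurable. Integrating against $\nu$ proves Part 3 with $c_G=\int c_\tau\,d\nu$. ∎

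## 7. The main theorems and their consequences

### Theorems 1 and 2

Take $\theta=1/p$. If $p>1$, then $\kappa>0$ and
$$(Tf)^*=1-\kappa w_*=\varphi\,(1-\kappa E).$$
So Theorem 1 follows from Parts 1 and 2 of Theorem 4. If the two volumes agree at $t=\varphi(r)$, then $E(r)=0$, and so $\delta=0$. By (c), $|Tf(x)|=1$ at some point $x$. The equality case of Hölder's inequality gives $f=\pm b_x$.

If $p<1$, then $Tf=1+|\kappa|w$. By (9),
$$\inf_{|U|=V(r)}\int_UTf=M(r)\big(1+|\kappa|F(r)\big).$$
So Theorem 2 follows from Part 1. ∎

### Theorem 3

Put $a=\min(s,d-s)=d/q_0$. Under $\sigma$, the variable $\tau=(1-\eta\cdot\xi)/2$ has the Beta$(d/2,d/2)$ distribution. By (4) and the symmetry $s\leftrightarrow d-s$,
$$
e^{ar}\varphi(r)=\frac{\Gamma(d)}{\Gamma(d/2)^2}\int_0^1\big(\tau+e^{-2r}(1-\tau)\big)^{-a}\big(\tau(1-\tau)\big)^{d/2-1}d\tau. \tag{14}
$$
If $a<d/2$, this tends to
$$\mathbf c=\frac{\Gamma(d)\Gamma(d/2-a)}{\Gamma(d/2)\Gamma(d-a)}$$
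as $r\to\infty$, and it is increasing when $a>0$. If $a=d/2$, it lies between $1$ and $C(1+r)$. Hence $\int\varphi^q<\infty$ exactly when $aq>d$, that is, when $q/q_0>1$.

Let $p>1$, so that $q>2$. Write $D=D(f)$. Theorem 1 gives
$$
(1-D)^q\|\varphi\|_q^q\le\|Tf\|_q^q\le\|\varphi\|_q^q-D\int_0^\infty c(r)\varphi^qA\,dr .
$$
Taking $q$-th roots proves the first pair of inequalities.

Let $p<1$, so that $q<0$. The increasing rearrangement of $Tf$ is $\varphi(1+|\kappa|E)$, which is at most $(1+D)\varphi$. This gives the upper bound.

For the lower bound, apply Part 3 of Theorem 4 to $G(t)=(1+|\kappa|t)^q$, with $d\nu=G''d\tau$. It yields
$$\int(Tf)^q\le\big(1-c\min\{D,1\}\big)\int\varphi^q.$$
Now raise both sides to the negative power $1/q$.

Finally, let $p>1$ and $p\ne2$. By Theorem 1, the left side of (3) is at most $\sup_r\varphi(r)^{q_0}V(r)$, with equality for $f=1$. We have
$$\varphi(r)\le\mathbf c\,e^{-ar},\qquad V(r)\le\frac{|\mathbb S^d|}{d\,2^d}e^{dr},$$
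and both bounds are asymptotic equalities as $r\to\infty$. This proves (3) and its sharpness. ∎

### The distance $D(f)$

Since $P_x^s=b_x^{p-1}$ and $\int b_x^p\,d\sigma=1$,
$$
1-Tf(x)=\int Y(f/b_x)\,b_x^p\,d\sigma,\qquad Y(t)=\frac{|t|^p}p+\frac1{p'}-t .
$$
For $p>1$ we have $Y(t)\asymp(t-1)^2(1+|t|)^{p-2}$ on $\mathbb R$. For $0<p<1$ we have $-Y(t)\asymp(t-1)^2/(1+t)$ on $[0,\infty)$. In each case the two sides are continuous, are positive except for a double zero at $1$, and have the same growth at infinity. This proves (2).

For $p\ge2$, the integrand in (2) is comparable to $|f\mp b_x|^p+b_x^{p-2}|f\mp b_x|^2$. This is the remainder of [FPR, YZ].

For $0<p<2$, (2) gives $D(f)\ge c\inf\int|f\mp b_x|^2(|f|+b_x)^{p-2}d\sigma$. Hölder's inequality then gives
$$D(f)\ge c\inf_{x,\pm}\|f\mp b_x\|_p^2.$$

The converse inequality fails. Let $f$ be the normalized multiple of $1+\mathbf 1_Z$, where $\sigma(Z)=\varepsilon\to0$. Then $\|f-1\|_p^2=o(\varepsilon)$ and $D(f)\to0$. By (8), the bubble attaining $D(f)$ has $x\to o$, so it tends to $1$ uniformly. The set $Z$ alone then contributes at least $c\varepsilon$ to $D(f)$. So for $1<p<2$ our remainder is strictly stronger than that of [YZ].

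### Stability of the bilinear and dual inequalities

Let $p>1$, $q>q_0$ and $S=\|\varphi\|_q$. Put $g_x=(\varphi(\rho(x,\cdot))/S)^{q-1}$.

**Corollary 8.** *If $\|g\|_{L^{q'}(\mathbb H)}=1$, then*
$$
1-\frac1S\int_{\mathbb H}g\,Tf\ \ge\ c\Big(D(f)+\inf_{x,\pm}\|g\mp g_x\|_{q'}^2\Big).
$$

*Proof.* Call the left side $\varepsilon$. Then $\|Tf\|_q\ge(1-\varepsilon)S$, so Theorem 3 gives $D(f)\le C\varepsilon$.

Choose $x$ and a sign such that $\pm Tf(x)=1-D(f)$. The mean value property gives $S^{-1}\int g_xTf=Tf(x)$. Since $\|Tf\|_q\le S$, pairing with $Tf/S$ shows that
$$\big\|\tfrac12(g\pm g_x)\big\|_{q'}\ge1-C\varepsilon.$$
Both $g$ and $g_x$ are unit vectors. Since $1<q'<2$, the modulus of convexity of $L^{q'}$ is at least quadratic. Hence $\|g\mp g_x\|_{q'}^2\le C\varepsilon$. ∎

Optimizing over $f$ gives the dual stability estimates of [FPR, YZ], now for all $q>q_0$.

### The Carleman endpoint

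Take $\theta=0$ and $h=e^u$, where $u\in L^1$ and $\int e^ud\sigma=1$. By (7), $\psi'(r)\to d$, so $e^{-m\psi}$ is integrable for $m>1$. Part 3 of Theorem 4, with $G(t)=e^{-mt}$, together with (8), gives
$$
\int_{\mathbb H}\exp\Big(m\int P_x^d\,u\,d\sigma\Big)e^{-m\psi(x)}\ \le\ \int_{\mathbb H}e^{-m\psi}-c\inf_x\|e^u-P_x^d\|_1^2 .
$$
This is the weighted Carleman inequality of [CGZ] with a remainder term. It also identifies the extremals without the boundedness assumption made there.

## 8. The level-by-level inequality can fail in the reversed range

**Proposition 9.** *Let $n=2$ and $-2<p<-1$. There is a smooth positive $f$ with $\int f^pd\sigma=1$ such that $|\{Tf<t\}|>|\{\varphi<t\}|$ for all large $t$.*

*Proof.* Put $k=-1/p\in(\frac12,1)$, so that $s=1+k$. Regard $\eta$ as an angle, and let $h=1+\frac12\cos N\eta$ and $f=h^{-k}$. The constants below do not depend on $N$, although the meaning of "large" does.

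At distance $\rho$ from $o$ and angular separation $\zeta$, the kernel is $(e^{-\rho}+2\sinh\rho\,\sin^2(\zeta/2))^{-s}$. Symmetrize in $\zeta$ and substitute $\zeta=2e^{-\rho}z$. Since $2s>3$, dominated convergence gives, uniformly in $\eta$,
$$
\frac{Tf(\rho,\eta)}{\varphi(\rho)}=f+c_2e^{-2\rho}f''+o(e^{-2\rho}),\qquad
c_2=\frac{2\int_{\mathbb R}z^2(1+z^2)^{-s}dz}{\int_{\mathbb R}(1+z^2)^{-s}dz}.
$$
Since $k>\frac12$, formula (14) gives $\varphi(\rho)=\mathbf c\,e^{k\rho}(1+O(e^{-2\rho}))$. So for large $\rho$ and $r$,
$$
\frac1k\log\frac{Tf(\rho,\eta)}{\varphi(r)}\le\rho-r-\log h+\frac{c_2f''}{kf}e^{-2\rho}+C(e^{-2\rho}+e^{-2r}).
$$
The right side is increasing in $\rho$ for large $\rho$. It follows that, for large $r$, the set $\{Tf<\varphi(r)\}$ contains the region
$$
\rho<r+\log h-e^{-2r}\Big(\frac{c_2f''}{kh^2f}+C'\Big).
$$
Now use $V(\rho)=\pi(e^\rho-2+e^{-\rho})$, $\int h\,d\sigma=1$ and $e^{-y}\ge1-y$. We obtain
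$$
|\{Tf<\varphi(r)\}|-V(r)\ge\pi e^{-r}\Big(-\frac{c_2}k\int f^{1/k-1}f''\,d\sigma-C''\Big).
$$
Integration by parts gives
$$-\int f^{1/k-1}f''d\sigma=\Big(\frac1k-1\Big)\int f^{1/k-2}(f')^2d\sigma\ge cN^2.$$
So the volume difference is positive once $N$ is large. ∎

We do not know whether the level-by-level inequality holds for $0<p<1$, or for $p<0$ and $n\ge3$.

## References

- [Ba] A. Baernstein II, *Symmetrization in Analysis*, Cambridge University Press, 2019.
- [BT] A. Baernstein II, B. A. Taylor, Spherical rearrangements, subharmonic functions, and \*-functions in $n$-space, *Duke Math. J.* 43 (1976).
- [BZ] Yu. D. Burago, V. A. Zalgaller, *Geometric Inequalities*, Springer, 1988.
- [Ch] S. Chen, A new family of sharp conformally invariant integral inequalities, *IMRN* (2014).
- [CGZ] Z. Chen, C. Gui, S. Zhang, Sharp weighted Carleman and Huber isoperimetric inequalities on the unit ball in higher dimensions, arXiv:2607.18782.
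- [Chi] G. Chiti, A reverse Hölder inequality for the eigenfunctions of linear second order elliptic operators, *Z. Angew. Math. Phys.* 33 (1982).
- [DHL] W. Dai, Y. Hu, Z. Liu, Sharp reversed Hardy–Littlewood–Sobolev inequality with extended kernel, arXiv:2006.03760.
- [DGZ] J. Dou, Q. Guo, M. Zhu, Subcritical approach to sharp Hardy–Littlewood–Sobolev type inequalities on the upper half space, arXiv:1610.05835.
- [DZ] J. Dou, M. Zhu, Sharp Hardy–Littlewood–Sobolev inequality on the upper half space, arXiv:1309.2341.
- [Dr] C. Draghici, A general rearrangement inequality, *Proc. Amer. Math. Soc.* 133 (2005).
- [FNT] R. L. Frank, F. Nicola, P. Tilli, The generalized Wehrl entropy bound in quantitative form, preprint, 2023.
- [FPR] R. L. Frank, J. W. Peteranderl, L. Read, Sharp quantitative integral inequalities for harmonic extensions, arXiv:2508.09940.
- [Gl] M. Gluck, Subcritical approach to conformally invariant extension operators on the upper half space, *J. Funct. Anal.* 278 (2020).
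- [GGRT] J. Gómez, A. Guerra, J. P. G. Ramos, P. Tilli, Stability of the Faber–Krahn inequality for the short-time Fourier transform, *Invent. Math.* 236 (2024).
- [HWY] F. Hang, X. Wang, X. Yan, Sharp integral inequalities for harmonic functions, *Comm. Pure Appl. Math.* 61 (2008).
- [Ka] D. Kalaj, Contraction property of certain classes of log-$\mathcal M$-subharmonic functions in the unit ball, *J. Funct. Anal.* 286 (2024).
- [Ku] A. Kulikov, Functionals with extrema at reproducing kernels, *Geom. Funct. Anal.* 32 (2022).
- [KRS] P. Kumar, S. K. Ray, R. P. Sarkar, Characterization of almost $L^p$-eigenfunctions of the Laplace–Beltrami operator, arXiv:1204.1127.
- [NN] Q. A. Ngô, V. H. Nguyen, Sharp reversed Hardy–Littlewood–Sobolev inequality on the half space $\mathbb R^n_+$, arXiv:1510.04680.
- [NT] F. Nicola, P. Tilli, The Faber–Krahn inequality for the short-time Fourier transform, *Invent. Math.* 230 (2022).
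- [Ta] G. Talenti, Elliptic equations and rearrangements, *Ann. Scuola Norm. Sup. Pisa* 3 (1976).
- [YZ] Q. Yang, S. Zhang, Sharp quantitative integral inequalities for general conformally invariant extensions, arXiv:2603.06967.
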